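\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newcommand{\step}[2]{\medskip\noindent{\bf Step #1:}~~{\em #2}\\}

\begin{document}

\title{Quasiperiodicity and Chaos without Periodic Orbits\\
in Discontinuous Piecewise-Linear Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Discontinuous, piecewise-linear maps whose pieces share a fixed point can have attractors that contain no periodic orbits. These are known as weird quasiperiodic attractors, and it has been argued that they are always quasiperiodic and only weakly sensitive. We show that this is false for the planar normal form with two pieces. On an open set of parameters there is an attractor of positive area with an ergodic, absolutely continuous measure and an exact return map. Generically it has positive entropy and no periodic orbit. On another, explicit, open set we prove that the attractor is generically quasiperiodic: it is a Cantor set of positive, finite length that is an almost one-to-one extension of an irrational rotation. An entropy formula shows that the mean rate of area expansion separates the two kinds of behavior.
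\end{abstract}

{\bf
A linear system whose coefficients change when one variable passes a threshold can oscillate forever without having a single cycle. Familiar chaotic attractors are organized by unstable cycles, so it is natural to suppose that these oscillations are quasiperiodic. We show that in some cases they are, and we describe the attractor exactly. In other cases nearby orbits separate exponentially and the sequence of switches is unpredictable. Both possibilities persist under generic small changes to the coefficients.
}

\section{Introduction}

Piecewise-linear maps model systems that switch at a threshold, and they describe the dynamics created in border-collision bifurcations \cite{NuYo92,Si16}. When such a map is continuous it may be chaotic throughout an open region of parameter space \cite{BaYo98}. Here we are concerned with maps that are discontinuous but for which every piece fixes the origin.

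Gardini, Radi, Schmitt, Sushko and Westerhoff met maps of this type in economic models and began their general study \cite{Ga25a,Ga25b,Ga25c}. Any composition of the pieces is linear, so generically the origin is the only periodic point. In one dimension the pieces are translations in the variable $\ln|x|$, and the Lyapunov exponent is zero \cite{Ga25b}. In two dimensions simulations reveal attractors of intricate shape, which these authors named {\em weird quasiperiodic attractors}.

The main planar result \cite[Theorem 3]{Ga25c} assigns to this class every bounded $\omega$-limit set that is unrelated to the origin, is not a cycle, and cannot be reduced to a one-dimensional map. Chaos is defined there to include density of periodic points, and in that sense it is indeed absent. From this it is inferred that the orbits are quasiperiodic and that their sensitivity is weak. However, the absence of cycles does not by itself restrict Lyapunov exponents or entropy. To our knowledge no such attractor has been proved to be quasiperiodic, and none has had its geometry determined.

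Our aim is to decide whether these attractors are quasiperiodic. We work with the four-parameter normal form of \cite{Ga25a,Ga25c} and find that the answer depends on the parameters. Quasiperiodicity holds generically in one open region and fails in another.

We set out notation in \S\ref{sec:FORM} and relate entropy to area expansion in \S\ref{sec:ENT}. The quasiperiodic attractors are described in \S\ref{sec:QP} and the chaotic attractors in \S\ref{sec:CHAOS}. Remaining questions are collected in \S\ref{sec:CONC}, and the appendices contain the proofs.

\section{Formulation and setup}
\label{sec:FORM}

For $z=(x,y)\in\mathbb{R}^2$ let
\begin{equation}
f(z)=\begin{cases}A_0z,&x\le1,\\ A_1z,&x>1,\end{cases}
\qquad
A_i=\begin{bmatrix}\tau_i&1\\-\delta_i&0\end{bmatrix},
\label{eq:f}
\end{equation}
where $\delta_0\delta_1\ne0$. The substitution $z\mapsto-z$ gives the map of \cite{Ga25c} with switching line $x=-1$. Our symbols $0$ and $1$ are their $R$ and $L$.

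For a nonempty binary word $W=\sigma_0\cdots\sigma_{n-1}$, let $|W|=n$, let $|W|_1$ be the number of ones, and let $M_W=A_{\sigma_{n-1}}\cdots A_{\sigma_0}$. We call the parameters {\em nonresonant} if no $M_W$ has the eigenvalue $1$. In this case $f$ has no periodic point except the origin. Each $\det(I-M_W)$ is a polynomial in the parameters that equals $1$ when they all vanish. Nonresonant parameters therefore form a residual set of full measure.

Limits of orbits need not be orbits, because $f$ is discontinuous. We define a {\em path} to be a sequence $(z_n,\sigma_n)$ such that
\[
z_{n+1}=A_{\sigma_n}z_n,\qquad
x_n\le1\text{ if }\sigma_n=0,\qquad
x_n\ge1\text{ if }\sigma_n=1.
\]
The sequence $(\sigma_n)$ is its {\em itinerary}. Orbits and limits of paths are paths.

An orbit is {\em annular} if it is bounded and bounded away from the origin. A {\em limit measure} of an orbit is a weak limit point, as $n\to\infty$, of the uniform distribution on the first $n$ shifts of its itinerary. Such a measure $\nu$ is shift-invariant. We denote its entropy by $h(\nu)$ and its mean rate of area expansion by
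\[
\chi(\nu)=\nu(\sigma_0=0)\ln|\delta_0|+\nu(\sigma_0=1)\ln|\delta_1|.
\]
Lyapunov exponents are those of the matrix products along the itinerary.

\section{Lyapunov exponents and entropy}
\label{sec:ENT}

Our first result applies throughout parameter space.

\begin{theorem}~\\
\label{th:ent}
Consider (\ref{eq:f}) with nonresonant parameters. Let $z$ have an annular orbit and let $\nu$ be any of its limit measures. Then
\begin{enumerate}[label=\arabic*)]
\item if the frequency of ones in the itinerary converges, the Lyapunov exponents of $z$ are $0$ and $\chi(\nu)$,
\item if $\nu$ is ergodic, $h(\nu)\le\max\{0,\chi(\nu)\}$,
\item if $|\delta_0|,|\delta_1|\le1$, the itinerary has ${\rm e}^{o(n)}$ distinct subwords of length $n$, and if both inequalities are strict, the $\omega$-limit set of $z$ has upper box dimension at most one,
\item for all such $z$ outside a set of zero area, $h(\nu)\ge\chi(\nu)$.
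\end{enumerate}
\end{theorem}

Theorem \ref{th:ent} is proved in Appendix \ref{sec:PENT}. For a typical annular orbit with ergodic statistics it gives
\begin{equation}
h(\nu)=\max\{0,\chi(\nu)\}.
\label{eq:formula}
\end{equation}
The entropy can then be found from the fraction of time spent on each side of the switching line.

\section{Quasiperiodic attractors}
\label{sec:QP}

Next we take the origin to be a saddle of $A_0$ and a stable node of $A_1$.

\begin{theorem}~\\
\label{th:qp}
Consider (\ref{eq:f}) and suppose
\begin{enumerate}[label=\roman*)]
\item $A_i$ has real eigenvalues $\mu_i,\lambda_i$ with $0<\mu_1<\mu_0<\lambda_1<1<\lambda_0$,
\item the parameters are nonresonant.
\end{enumerate}
Then there exist an irrational $\alpha\in(0,1)$ and a Cantor set $\Lambda$, with $f(\Lambda)\subset\Lambda$, such that
\begin{enumerate}[label=\arabic*)]
\item $\Lambda$ is the $\omega$-limit set of every point of the sector $x>0$, $y>-\lambda_1x$, and $\Lambda=\bigcap_{n\ge0}\overline{f^n(K)}$ for a compact neighborhood $K$ of $\Lambda$,
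\item there is a continuous surjection $\Theta:\Lambda\to\mathbb{R}/\mathbb{Z}$ with $\Theta\circ f=\Theta+\alpha$ that is at most two-to-one, and is one-to-one off a countable set,
\item every point of the sector has Lyapunov exponents $0$ and $(1-\alpha)\ln\delta_0+\alpha\ln\delta_1<0$,
\item the one-dimensional Hausdorff measure of $\Lambda$ is positive and finite.
\end{enumerate}
\end{theorem}

The proof is in Appendix \ref{sec:PQP}. Although $\Lambda$ has positive length, it contains no arc. It is therefore neither an invariant curve nor a union of segments.

The proof also computes $\alpha$. Let $\rho_W$ be the spectral radius of $M_W$. Begin with the words $(U,V)=(0,1)$ and repeatedly apply
\begin{equation}
(U,V)\mapsto\begin{cases}(UV,V),&\rho_{UV}>1,\\ (U,VU),&\rho_{UV}<1.\end{cases}
\label{eq:farey}
\end{equation}
At every stage $|U|_1/|U|<\alpha<|V|_1/|V|$. For instance, near $(\tau_0,\delta_0,\tau_1,\delta_1)=(1.9,0.6,0.8,0.07)$ we have $\rho_{01}\approx0.80$, $\rho_{010}\approx1.11$ and $\rho_{01010}\approx0.88$, so that $\frac13<\alpha<\frac25$.

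\section{Chaotic attractors}
\label{sec:CHAOS}

Now let the origin be a repelling focus. Write $\delta_0={\rm e}^{2\varepsilon}$ and $\tau_0=2{\rm e}^{\varepsilon}\cos\phi$, where $\varepsilon>0$ and $0<\phi<\frac\pi2$. We keep $x$ and replace $y$ by
$Y=-(y+{\rm e}^\varepsilon x\cos\phi)/({\rm e}^\varepsilon\sin\phi)$. In these coordinates
\begin{equation}
A_0={\rm e}^\varepsilon\begin{bmatrix}\cos\phi&-\sin\phi\\ \sin\phi&\cos\phi\end{bmatrix},
\qquad A_1=A_0B,\qquad
B=\begin{bmatrix}d_1&0\\ d_2&1\end{bmatrix}.
\label{eq:rot}
\end{equation}
Here $\delta_1=d_1\delta_0$ and $\tau_1={\rm e}^\varepsilon((1+d_1)\cos\phi-d_2\sin\phi)$, so $(\varepsilon,\phi,d_1,d_2)$ are local coordinates on parameter space. Norms in this section refer to $(x,Y)$. Let
\[
\Omega=\{z:0<|z|<1\},\qquad
D=\{z:x(z)>1,\ x(A_0^{-k}z)\le1\text{ for all }k\ge1\}.
\]
The set $D$ is convex and meets each nonzero, two-sided orbit of $A_0$ exactly once. Under $f$, a point of $\Omega$ follows $A_0$ until it reaches $D$. If $n\phi\ge2\pi$, one of $A_0^{-1}z,\ldots,A_0^{-n}z$ has polar angle within $\phi/2$ of zero. Hence
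\begin{equation}
|z|\le\frac{{\rm e}^{n\varepsilon}}{\cos(\phi/2)}\qquad\text{for all }z\in D.
\label{eq:Dsize}
\end{equation}
If $A_1D\subset\Omega$, then every orbit from $\Omega$ is annular, and $f$ has a first return map $T:D\to D$ with bounded return times.

\begin{theorem}~\\
\label{th:chaos}
There is a nonempty open set of parameters $(\tau_0,\delta_0,\tau_1,\delta_1)$ on which $A_1D\subset\Omega$ and
\begin{enumerate}[label=\arabic*)]
\item $T$ has an invariant probability density $\varrho_*\in L^2(D)$, and under iteration of $T$ every probability density on $D$ converges to $\varrho_*$ in $L^1$,
\item $f$ has an ergodic, absolutely continuous, invariant probability measure $m$, and almost every orbit from $\Omega$ is equidistributed with respect to $m$ and has $\omega$-limit set ${\rm supp}(m)$,
\item the Lyapunov exponents of $m$ are $0$ and some $\chi>0$,
\item if the parameters are nonresonant, ${\rm supp}(m)$ contains no periodic point and the itinerary process of $m$ has entropy $\chi$.
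\end{enumerate}
\end{theorem}

Appendix \ref{sec:PCHAOS} contains the proof. Part 1 implies that $T$ is exact, and so mixing \cite{LaMa94}. By part 2, ${\rm supp}(m)$ has positive area, contains a dense orbit, and is an attractor in the sense of Milnor. For nonresonant parameters it is a weird quasiperiodic attractor in the classification of \cite[Theorem 3]{Ga25c}. Yet it has positive entropy, whereas quasiperiodic motion has none.

The open set in Theorem \ref{th:chaos} is obtained asymptotically. Positive entropy alone is easy to verify at explicit values, such as
\begin{equation}
(\tau_0,\delta_0,\tau_1,\delta_1)=(1.6,\ 1.01,\ 1.2,\ 0.505).
\label{eq:ex}
\end{equation}
Here $B={\rm diag}(\frac12,1)$ and $10\phi>2\pi$, so (\ref{eq:Dsize}) gives $|z|^2<1.24$ on $D$. Thus $|Bz|^2=|z|^2-\frac34x^2<0.49$ and $A_1D\subset\Omega$. If $T(z)=A_0^kBz$, then $\delta_0^k|Bz|^2>1$. Every return therefore multiplies area by $\delta_0^k/2>1/0.98$, and so $\chi(\nu)>0$ for every limit measure of every orbit from $\Omega$. This conclusion survives perturbation. By Theorem \ref{th:ent}, for all nonresonant parameters near (\ref{eq:ex}), the limit measures of almost every orbit from $\Omega$ have positive entropy.

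\section{Conclusions}
\label{sec:CONC}

The attractors known as weird quasiperiodic attractors are of at least two kinds. Some are Cantor sets carrying an irrational rotation, and others have positive area and positive entropy. The common fixed point forces one Lyapunov exponent to vanish and generically removes all cycles, but the other exponent may take either sign. In particular, an attractor of (\ref{eq:f}) without cycles need not be quasiperiodic.

We have not classified all attractors of (\ref{eq:f}). For area-contracting parameters outside the region of Theorem \ref{th:qp}, we have bounded entropy and dimension but have not proved that a rotation factor exists. We also do not know whether the attractor of Theorem \ref{th:chaos} has interior points or attracts every point of a neighborhood.

\appendix

\section{Proof of Theorem \ref{th:ent}}
\label{sec:PENT}

There are four steps. The upper bounds follow the multiplicity method of Buzzi \cite{Bu97} and of Kruglikov and Rypdal \cite{KrRy06}. The lower bound is a standard comparison of volume with code length.

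Fix a compact annulus $K$, centered at the origin and not containing it, that contains the orbit. For $|W|=n$ let $K_W$ be the compact set of initial points of paths $z_0,\ldots,z_n$ in $K$ with itinerary $W$. Call $W$ {\em admissible} if $K_W\ne\varnothing$. Constants $C$ depend only on $K$, $A_0$ and $A_1$.

\step{1}{Estimate the matrix products.}
Along a path in $K$ use orthonormal frames with first vector $z_k/|z_k|$. Each matrix becomes upper triangular with first diagonal entry $|z_{k+1}|/|z_k|$. Products of consecutive such entries lie in $[C^{-1},C]$. Let $J_k=|\delta_{\sigma_0}\cdots\delta_{\sigma_{k-1}}|$ and $J_0=1$. Multiplying the triangular matrices gives
\begin{equation}
C^{-1}\max\{1,J_n\}\le\|M_W\|\le C\sum_{k=0}^nJ_k.
\label{eq:norm}
\end{equation}
Since $|\det M_W|=J_n$, part 1 follows. Also, the smaller singular value of $M_W$ is at most $|z_n|/|z_0|\le C$.

\step{2}{Count the paths that leave one point.}
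Let $\Sigma$ be the line $x=1$. For each $W$, at most one point of $\Sigma$ is mapped into $\Sigma$ by $M_W$. Indeed, two such points would be linearly independent and would force $e_1^{\sf T}M_W=e_1^{\sf T}$, contrary to nonresonance. Nonresonance also prevents a path in $K$ from visiting a point twice.

So, for any $L\ge1$, at most $2^{L+1}$ visits of a path to $\Sigma$ are followed by another visit within $L$ steps. In $n$ steps there are at most $n/L+1+2^{L+1}$ visits, and only at these is there a choice of symbol. Let $m_n$ be the largest number of sets $K_W$, $|W|=n$, with a common point. Then $m_n\le2^{n/L+1+2^{L+1}}$ for every $L$, and so $\ln m_n=o(n)$.

\step{3}{Prove parts 2 and 3.}
Fix $n$. By compactness there is a square grid so fine that each square meets at most $m_n$ of the sets $K_W$ with $|W|=n$. By Step 1, the image of a square under an admissible $M_W$ meets at most $C(1+\|M_W\|)$ squares. Put $c(W)=Cm_n(1+\|M_W\|)$. Recording the square occupied by a path every $n$ steps, we obtain
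\begin{equation}
\sum_{W_1\cdots W_k\ \text{admissible}}\ \prod_{j=1}^k\frac1{c(W_j)}\le Q_n,
\label{eq:kraft}
\end{equation}
where $|W_j|=n$ and $Q_n$ is the number of squares that meet $K$. Apply Jensen's inequality and let $k\to\infty$. This gives
\[
h(\nu)\le\frac1n\int\ln c(\sigma_0\cdots\sigma_{n-1})\,d\nu.
\]
If $\nu$ is ergodic, the right side tends to $\max\{0,\chi(\nu)\}$ by (\ref{eq:norm}), the ergodic theorem and bounded convergence. This is part 2.

If $|\delta_0|,|\delta_1|\le1$, then $c(W)\le Cnm_n$. By (\ref{eq:kraft}) the number of admissible words grows subexponentially. Suppose also that $\delta=\max_i|\delta_i|<1$. The $\omega$-limit set is covered by the sets $M_WK$ with $W$ admissible of length $n$. By (\ref{eq:norm}) each lies in a rectangle with sides $C$ and $C\delta^n$. Hence ${\rm e}^{o(n)}\delta^{-n}$ discs of radius $\delta^n$ cover the $\omega$-limit set, which proves part 3.

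\step{4}{Prove part 4.}
Let $p$ be a Markov measure on binary sequences, of finite order $k$, with uniform initial distribution and positive rational transition probabilities. Let $r\in\mathbb{N}$. The points with initial itinerary $W$, $|W|=n$, and $|f^n(z)|\le r$ occupy area at most $\pi r^2/|\det M_W|$. The sum of these areas over all $W$ with $|\det M_W|\ge n^2/p(W)$ is at most $\pi r^2/n^2$. By the Borel--Cantelli lemma, almost every point with a bounded orbit satisfies
\[
\ln J_n\le-\ln p(\sigma_0\cdots\sigma_{n-1})+2\ln n
\]
for all large $n$, for each of the countably many $p$. Thus $\chi(\nu)\le-\int\ln p(\sigma_k\,|\,\sigma_0\cdots\sigma_{k-1})\,d\nu$. The infimum of the right side over $k$ and $p$ is $h(\nu)$.
\qed

\section{Proof of Theorem \ref{th:qp}}
\label{sec:PQP}

There are six steps. The first three show that the limiting itineraries are Sturmian, by adapting the classical induction for rotations \cite{Py02}. The next two construct $\Lambda$, and the last estimates its length.

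\step{1}{Separate direction from size.}
Let $w=-y/x$ and $e(w)=(1,-w)^{\sf T}$. Then $A_ie(w)=r_i(w)e(g_i(w))$, where
\[
r_i(w)=\tau_i-w,\qquad g_i(w)=\frac{\delta_i}{\tau_i-w}.
\]
More generally write $M_We(w)=r_W(w)e(g_W(w))$. The fixed points of $g_i$ are $\mu_i$ and $\lambda_i$. Both $g_i$ are increasing on $(-\infty,\lambda_1)$, and both map this interval and $I=[\mu_1,\mu_0]$ into themselves. The affine function $r_W$ is positive and strictly decreasing there, being a product of such functions.

Any compact interval $I'\subset(-\infty,\lambda_1)$ with $I$ in its interior is mapped into its own interior by both M\"obius maps $g_i$. They therefore contract its Hilbert metric uniformly, and so
\begin{equation}
0<g_W'=\frac{\det M_W}{r_W^2}\le C\beta^{|W|}\quad\text{on }I',
\label{eq:contr}
\end{equation}
for some $C$ and $\beta<1$. Hence $g_W$ has a unique fixed point $w_W$ in $I$. It moves every other point of $I$ toward $w_W$ without passing it. Also $\rho_W=r_W(w_W)$. The limit $\psi_W(z)=\lim_k\rho_W^{-k}e_1^{\sf T}M_W^kz$ is a linear functional with $\psi_W\circ M_W=\rho_W\psi_W$. It is positive on $e(I)$ because $r_W(g_W^k(w))/\rho_W\to1$ geometrically.

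On $I$ we have $r_0\ge\lambda_0>1$ and $0<r_1\le\lambda_1<1$. Along any orbit in the sector, $w_n$ approaches $I$ by (\ref{eq:contr}), and therefore $\ln x_n$ is bounded. Call a two-sided path {\em complete} if $x_n>0$, $\ln x_n$ is bounded, and $w_n\in I$ for all $n$. All limits of time shifts of an orbit in the sector are complete paths.

\step{2}{Show that the itinerary of a complete path is a concatenation of $U$ and $V$, for every pair generated by (\ref{eq:farey}).}
We prove this by induction, together with the following statements: $U$ begins with $0$, $V$ begins with $1$, $\rho_V<1<\rho_U$, and $w_V<w_U$. All hold for $(0,1)$. Assume they hold for $(U,V)$ and divide a complete path into blocks $U$ and $V$.

Both $g_U$ and $g_V$ map $J=[w_V,w_U]$ into itself. By (\ref{eq:contr}), $w\in J$ at the start of each block. Moreover $x\le1$ at the start of a block $U$, and $x\ge1$ at the start of a block $V$. On $J$,
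\begin{equation}
r_U\ge\rho_U>1,\qquad r_V\le\rho_V<1,\qquad r_{UV}<r_{VU}.
\label{eq:ineq}
\end{equation}
The last inequality is between affine functions, so it suffices to check the endpoints:
\begin{align*}
r_{UV}(w_U)&=\rho_Ur_V(w_U)<r_U(g_V(w_U))\,r_V(w_U)=r_{VU}(w_U),\\
r_{UV}(w_V)&=r_U(w_V)\,r_V(g_U(w_V))<r_U(w_V)\rho_V=r_{VU}(w_V).
\end{align*}
By the first two inequalities, neither block repeats forever in either direction of time. Let $\rho=\rho_{UV}=\rho_{VU}$. By nonresonance $\rho\ne1$.

\medskip\noindent{\bf Case I:}~~$\rho>1$.\\
Let $E=\{w\in J:r_{VU}(w)>1\}$. This interval contains $w_{VU}$ and $w_V$, and by (\ref{eq:ineq}) it contains $w_{UV}$. So $g_V$, $g_{UV}$ and $g_{VU}$ map $E$ into itself.

Suppose the blocks $UVV$ occur, starting with direction $w$. The conditions on $x$ give $r_{UV}(w)\ge1$. Thus $w\in E$, and the second $V$ also starts in $E$. If a block $V$ starts in $E$ and is followed by $U$, then $x>1$ after these two blocks, so the next block is $V$. Whether or not a $U$ intervenes, the next $V$ again starts in $E$. Consequently $UU$ never occurs after $UVV$.

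Suppose now that $UU$ occurs. Every run of $V$'s is preceded by a $U$, so $VV$ does not occur earlier. The past is therefore a concatenation of $U$ and $VU$. Put $\psi=\psi_{VU}$. Each block $VU$ multiplies $\psi$ by $\rho$. Since $M_{VU}=M_UM_V$,
\[
\psi(M_Ue(w_V))=\frac{\rho}{\rho_V}\,\psi(e(w_V)),\qquad
\psi(M_Ue(w_U))=\rho_U\,\psi(e(w_U)).
\]
By linearity each block $U$ multiplies $\psi$ by at least $\min\{\rho/\rho_V,\rho_U\}>1$. Hence $\psi\to0$ along block starts in backward time, which is impossible for a complete path.

So every $U$ is followed by $V$, and the itinerary is a concatenation of $UV$ and $V$. Finally $g_{UV}(w_V)=g_V(g_U(w_V))>w_V$ gives $w_V<w_{UV}$.

\medskip\noindent{\bf Case II:}~~$\rho<1$.\\
Exchange $U$ with $V$ and reverse the inequalities. The interval $\{w\in J:r_{UV}(w)<1\}$ contains $w_U$, $w_{UV}$ and $w_{VU}$, and as above $VV$ never occurs after $VUU$. The past of any $VV$ would then be a concatenation of $V$ and $UV$. Each of these multiplies $\psi_{UV}$ by at most $\max\{\rho,\rho_V\}<1$, so the path would be unbounded in backward time. Thus the itinerary is a concatenation of $U$ and $VU$, and $w_{VU}<w_U$.

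\step{3}{Identify the itineraries with those of a rotation.}
As $k\to\infty$ we have $\rho_{UV^k}\to0$ and $\rho_{VU^k}\to\infty$, by (\ref{eq:ineq}). So both cases of (\ref{eq:farey}) occur infinitely often. At every stage $|U||V|_1-|V||U|_1=1$. The nested Farey intervals $(|U|_1/|U|,\,|V|_1/|V|)$ therefore shrink to an irrational number $\alpha$.

Identify the circle with $[\alpha-1,\alpha)$. Code the rotation $\theta\mapsto\theta+\alpha$ by the symbol $0$ if $\theta<0$ and $1$ if $\theta\ge0$. Let $t_W=\alpha|W|-|W|_1$, so that $t_V<0<t_U$. By induction on (\ref{eq:farey}), the first return to $[t_V,t_U)$ follows $U$ and adds $t_U$ when $\theta<0$. It follows $V$ and adds $t_V$ when $\theta\ge0$.

Let $X$ be the closure of the set of two-sided codings. We use these standard properties of the Sturmian shift $X$ \cite{Py02}. It is a minimal, uniquely ergodic Cantor system. Each element is the right-continuous or left-continuous coding of a phase $\theta$, and either half of the sequence determines $\theta$. The two codings differ only if $\theta\in\alpha\mathbb{Z}$. For $\theta=0$ they differ only in that $\sigma_0\sigma_1$ is $10$ or $01$.

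A subword of a complete itinerary lies within two consecutive blocks once $U$ and $V$ are long enough. By Step 2 these are $UV$, $VU$, or else $VV$ in Case I and $UU$ in Case II. The same pairs occur for the rotation, since $t_U+t_V$ is positive in Case I and negative in Case II. Hence every complete itinerary lies in $X$.

\step{4}{Express a complete path in terms of its phase.}
By (\ref{eq:contr}), the past of the coding of $\theta$ determines a direction $w(\theta)\in I$. Let $F(\theta)=\ln r_{\sigma_0}(w(\theta))$. Truncating the past writes each of $w$ and $F$ as a series of step functions. The $n$th term has size $O(\beta^n)$ and jumps only at $0,\alpha,\ldots,(n+1)\alpha$. So $w$ has bounded variation, and
\[
F(\theta)=\bar c+\sum_{k\ge0}c_k\{\theta-k\alpha\},\qquad c_k=O(\beta^k),\qquad\sum_{k\ge0}c_k=0,
\]
where braces denote the fractional part. Put $b_k=c_0+\cdots+c_{k-1}=O(\beta^k)$ and
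\[
\eta(\theta)=\sum_{k\ge1}b_k\{\theta-k\alpha\},\qquad\kappa=\sum_{k\ge1}b_k.
\]
Then $F(\theta)=\bar c+\eta(\theta+\alpha)-\eta(\theta)$. Using one-sided limits, we regard $w$, $F$ and $\eta$ as continuous functions on $X$.

Complete paths exist and have $\ln x_n$ bounded, so $\bar c=0$. Along a complete path with phases $\theta_n$, the difference $\ln x_n-\eta(\theta_n)$ is thus constant. The function $\eta$ is continuous at $0$. The phases accumulate on $0$ from the left, where $x_n\le1$, and from the right, where $x_n\ge1$. So the constant is $-\eta(0)$. A complete path with itinerary $\xi$ therefore has $z_0=\Phi(\xi)$, where
\[
\Phi={\rm e}^{\eta-\eta(0)}\,e(w):X\to\mathbb{R}^2
\]
is continuous. We define $\Lambda=\Phi(X)$.

\step{5}{Prove parts 1--3.}
The limiting itineraries of an orbit in the sector form a nonempty, closed, invariant subset of $X$, and so fill $X$. Thus every element of $X$ belongs to a complete path, and the $\omega$-limit set is $\Lambda$.

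Let $K=\{z:w\in I',\ x_-\le x\le x_+\}$, with $I'$ a small neighborhood of $I$, $0<x_-<\min_{I'}r_1$ and $x_+>\max_{I'}r_0$. Then $\overline{f(K)}\subset{\rm int}(K)$. By a diagonal argument every point of $\bigcap\overline{f^n(K)}$ lies on a two-sided path in $K$. Such a path is complete by (\ref{eq:contr}). This proves part 1.

The past of a complete path followed by the orbit of $z_0$ is a complete path, so $f(\Lambda)\subset\Lambda$. Similarly, if $\Phi(\xi)=\Phi(\xi')$, the past of $\xi$ followed by the future of $\xi'$ is a complete itinerary. It lies in $X$, so $\xi$ and $\xi'$ have the same phase. The phase therefore descends to a continuous map $\Theta$ on $\Lambda$ with the properties in part 2. Part 3 follows from unique ergodicity and Theorem \ref{th:ent}. The second exponent is negative by (\ref{eq:contr}), since $r_W$ is bounded along a complete path.

The set $\Lambda$ has no isolated points, because $X$ has none and $\Phi$ is at most two-to-one. The two paths of phase $0$ have the same $z_0$. They have different $z_2$ because $r_{01}<r_{10}$ on $I$. From then on they follow the same invertible matrices. So $\Phi$ separates the two codings of $k\alpha$ for every $k\ge2$. Cutting $X$ at any two such phases splits $\Lambda$ into disjoint compact sets. These phases are dense, so $\Lambda$ is totally disconnected and is a Cantor set.

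\step{6}{Prove part 4.}
Since $\eta$ and $w$ have bounded variation, $\Lambda$ lies on a curve of finite length. For the lower bound we first show that $\kappa>0$. Define
\[
\Delta(W,W')=|W'|\ln\rho_W-|W|\ln\rho_{W'}.
\]
Let $q=|U|+|V|$. The first two returns of $0$ to $[t_V,t_U)$ occur at time $|V|$, at the endpoint $t_V$, and at time $q$. So $(t_V,t_U)$ contains no point $k\alpha$ with $1\le k<q$. On this interval
\begin{equation}
\eta(\theta)=\kappa\theta+\text{a pure jump function of total variation }O(\beta^q).
\label{eq:local}
\end{equation}
Apply (\ref{eq:local}) to a return along $U$ and to a return along $V$. With (\ref{eq:ineq}) this gives $\ln\rho_U\le\kappa t_U+O(\beta^q)$ and $\ln\rho_V\ge\kappa t_V-O(\beta^q)$. Since $|V|t_U-|U|t_V=1$,
\begin{equation}
\Delta(U,V)\le\kappa+O(q\beta^q).
\label{eq:kappa}
\end{equation}

We bound $\Delta(U,V)$ from below by a convexity property of Sturmian matrix products, of the kind found in \cite{McRi95,HaMo11}. First, $M_U$ and $M_V$ are symmetric and positive definite for a common inner product. To see this for $(0,1)$, note that the characteristic polynomials of $A_0$ and $A_1$ take the same negative value at some $c\in(\mu_0,\lambda_1)$. Then
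\[
H=\begin{bmatrix}c\tau_0-\delta_0&c\\ c&1\end{bmatrix}
\]
is positive definite and both $HA_i$ are symmetric. If $P,Q$ are symmetric and positive definite for $\langle\cdot,\cdot\rangle$, then so are $QP,Q$ for $\langle Q^{-1}\cdot,\cdot\rangle$, and $P,PQ$ for $\langle P^{-1}\cdot,\cdot\rangle$. The property is thus preserved by (\ref{eq:farey}).

Let $V_0=1,V_1,V_2,\ldots$ be the successive distinct values of $V$. Fix $j\ge1$ and write $V_j=V_{j-1}U_*$. Put $P=M_{U_*}$ and $Q=M_{V_j}$. In their common inner product let $a$ be a unit eigenvector of $Q$ for $\rho_{V_j}$. For $W=U_*V_j^k$ with $k\ge0$, the matrices $M_W$ and $M_{V_{j-1}}$ are similar to $Q^{k/2}PQ^{k/2}$ and $Q^{1/2}P^{-1}Q^{1/2}$. Hence
\[
\rho_W\,\rho_{V_{j-1}}\ge\rho_{V_j}^{k+1}\langle Pa,a\rangle\langle P^{-1}a,a\rangle\ge\rho_{V_j}^{k+1}.
\]
As $|W|+|V_{j-1}|=(k+1)|V_j|$, this says that $\Delta(W,V_j)\ge\Delta(V_j,V_{j-1})$.

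Every $U$ paired with $V_j$ has the form $W$, and so does a cyclic permutation of $V_{j+1}$. Thus $\Delta(V_j,V_{j-1})$ is nondecreasing in $j$ and is a lower bound for $\Delta(U,V_j)$. By (\ref{eq:ineq}) along a complete path, $\ln\rho_{V_j}$ is bounded. So $\ln\rho_{V_j}/|V_j|$ starts at $\ln\lambda_1<0$ and tends to $0$. It must increase at some $j$, and there $\Delta(V_j,V_{j-1})>0$. By (\ref{eq:kappa}), $\kappa>0$.

Finally $t_U-t_V\ge1/q$. Between its limits at the ends of $(t_V,t_U)$, the function $\eta$ omits only values that it jumps over. By (\ref{eq:local}) its range has measure at least $\kappa/q-O(\beta^q)$, which is positive for large $q$. So the projection of $\Lambda$ onto the $x$-axis has positive length.
\qed

\section{Proof of Theorem \ref{th:chaos}}
\label{sec:PCHAOS}

There are five steps. Radial lengths are neither stretched nor shrunk, so $T$ is not expanding. Instead we bound densities in $L^2$ by using the transversality of different branches, an idea due to Tsujii \cite{Ts01,Ts05}. Short segments are controlled as in the growth lemma for billiards \cite{ChMa06}.

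We will choose large integers $R\ge9$, $N\ge9$ and $q$, in that order. Constants $C$ are independent of all three. The symbol $o(1)$ refers to $q\to\infty$ with $R$ and $N$ fixed.

\step{1}{Choose the parameters and rescale.}
In (\ref{eq:rot}) first take
\[
\phi=\frac{2\pi R}{Rq-1},\qquad
p=(Rq-1)\left\lfloor\frac{\ln N}{R\phi^2}\right\rfloor,\qquad
\varepsilon=\frac{\ln N}{p},\qquad
B={\rm diag}(1/N,1).
\]
Then $A_0^p=NI$, so $S=A_0^pB$ equals ${\rm diag}(1,N)$. Define coordinates $(u,v)$ by $x=1+\phi^2u$ and $Y=\phi v$. We have
\begin{equation}
\frac{q\phi-2\pi}{\phi}\to\frac1R,\qquad
\frac{q\varepsilon}{\phi^2}\to1,\qquad
(d_1,d_2)\to(1/N,0),\qquad
S(u,v)\to(u,Nv),
\label{eq:lim}
\end{equation}
where affine maps converge coefficient by coefficient. For each $q$ keep $p$ fixed, and take an open neighborhood of these parameters so small that (\ref{eq:lim}) holds uniformly. Only (\ref{eq:lim}) is used below. The required open set is this neighborhood for one large $q$.

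By (\ref{eq:Dsize}) with $n=q$, we have $\ln|z|\le(\frac98+o(1))\phi^2$ on $D$. Since $x>1$ there,
\[
D\subset[0,2]\times[-2,2]
\]
in the coordinates $(u,v)$. In particular $|A_1z|=1/N+o(1)$ on $D$, so $A_1D\subset\Omega$. As a fundamental domain of $A_0$, the set $D$ has area $2\pi\varepsilon$ in logarithmic polar coordinates. Its area in $(u,v)$ is therefore $|D|=(1+o(1))2\pi\varepsilon/\phi^3=1+o(1)$.

Both $D$ and $SD$ lie in $\Pi=[-1,3]\times[-2N-1,2N+1]$. Suppose $A_0^n\Pi$ meets $\Pi$, and write $n=iq+j$ with $|j|\le q/2$. Comparison of radii bounds $i$, and comparison of angles then bounds $j$, independently of $q$. The map $A_0^n$ adds $(a+o(1))\phi^2$ to $\ln|z|$ and rotates by $(b+o(1))\phi$, where $a=i$ and $b=j+i/R$. We denote it by $G_{a,b}$. Expansion in $\phi$ gives
\begin{equation}
G_{a,b}(u,v)\to\left(u+a-bv-\tfrac12b^2,\ v+b\right).
\label{eq:G}
\end{equation}
The limit preserves area, subtracts $b$ from slopes $du/dv$, and adds $a$ to $u+\frac12v^2$. For given $a$, the values of $b$ lie in one coset of $\mathbb{Z}$. For given $b\in\frac1R\mathbb{Z}$, the values of $a$ lie in one coset of $R\mathbb{Z}$.

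The return map is $T(z)=G_{a,b}Sz$, for the unique $(a,b)$ that puts this point in $D$. It has finitely many affine branches, each with determinant $N+o(1)$. Let $\mathcal{L}$ be its transfer operator, which maps the density of $z$ to that of $T(z)$.

\step{2}{Show that segments remain long on average.}
For a segment $\gamma\subset D$, let $\ell(\gamma)$ be the length of the projection of $S\gamma$ onto the $v$-axis. Call $\gamma$ {\em standard} if its slope is at most $3N$ in modulus and $0<\ell(\gamma)\le1$. The slope of $S\gamma$ is then at most $4$ in modulus.

Call a bounded probability density {\em standard} if it is the law of a uniform point on a random standard segment $\gamma$, with $Z=\mathbb{E}[1/\ell(\gamma)]<\infty$. Step densities on finitely many small rectangles in $D$ are standard. So standard densities are $L^1$-dense among probability densities on $D$.

Let $\gamma$ be standard and write $\ell=\ell(\gamma)$. Since $D$ is convex, $T(\gamma)$ consists of the segments $D\cap G_{a,b}S\gamma$. For these $|b|\le2N+4$, so their slopes are at most $2N+9\le3N$ in modulus. Along $S\gamma$ the quantity $u+\frac12v^2$ varies by at most $3N\ell$, and $v$ varies by at most $1$. So at most $C(N\ell+1)$ values of $a$ occur, each with at most $C$ values of $b$. Subdividing the segments to make them standard adds at most $2N\ell$ more.

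If a resulting segment $\gamma_k$ carries a fraction $p_k>0$ of the mass of $\gamma$, then $\ell(\gamma_k)\ge\frac12Np_k\ell$. Hence
\[
\sum_k\frac{p_k}{\ell(\gamma_k)}\le C_0+\frac{C_0}{N\ell}
\]
for an absolute constant $C_0$. Thus $\mathcal{L}$ preserves standard densities and replaces $Z$ by at most $C_0+C_0Z/N$. If $N\ge2C_0$, then $Z\le3C_0$ from some iterate onward.

\step{3}{Estimate the $L^2$ norm.}
Let $\varrho$ be standard and let $\zeta=S_*\varrho$ be its image density. Then $\zeta$ is supported in $\Pi$ and $\|\zeta\|_2^2=\|\varrho\|_2^2/(N+o(1))$. On $D$ we have $\mathcal{L}\varrho=\sum_n(A_0^n)_*\zeta$. Expand the square and change variables. The sets $A_0^{-n}D$ are disjoint and the relevant determinants are $1+o(1)$, so
\begin{equation}
\|\mathcal{L}\varrho\|_2^2\le(1+o(1))\sum_{(a,b)}\int\zeta\cdot(G_{a,b})_*\zeta.
\label{eq:L2}
\end{equation}

\noindent{\bf Case I:}~~$|b|\le R^2$.\\
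For $z\in\Pi$ and fixed $b$, at most one $a$ has $G_{a,b}z\in\Pi$, because the values of $a$ are spaced $R$ apart. The same holds for $G_{a,b}^{-1}$. There are $2R^3+1$ values of $b$. By the inequality $2\zeta(z)\zeta(z')\le\zeta(z)^2+\zeta(z')^2$, these terms sum to at most
\[
CR^3\|\zeta\|_2^2\le\frac{CR^3}{N}\|\varrho\|_2^2.
\]

\noindent{\bf Case II:}~~$|b|>R^2$.\\
Let $\gamma,\gamma'$ be independent copies of the random segment, with $\ell=\ell(\gamma)$ and $\ell'=\ell(\gamma')$. The slopes of $S\gamma$ and $G_{a,b}S\gamma'$ differ by at least $|b|-9$. The difference of independent uniform points on these two segments is therefore uniform on a parallelogram of area at least $(1-o(1))(|b|-9)\ell\ell'$.

After averaging over $\gamma$ and $\gamma'$, this difference has a continuous density, since it is a correlation of two $L^2$ functions. Its value at zero is the integral in (\ref{eq:L2}). Average over small discs about zero and apply the reverse Fatou lemma, which is valid as $Z<\infty$. We obtain
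\begin{equation}
\int\zeta\cdot(G_{a,b})_*\zeta\le(1+o(1))\,
\mathbb{E}\left[\frac{{\bf 1}\{\overline{S\gamma}\cap\overline{G_{a,b}S\gamma'}\ne\varnothing\}}{(|b|-9)\,\ell\ell'}\right].
\label{eq:cross}
\end{equation}

We now count the intersections. Let $J,J'$ be the $v$-projections of $S\gamma,S\gamma'$, and let $k,k'\in[-4,4]$ be their slopes. Let $\omega(b)$ be the length of $J\cap(J'+b)$. An intersection requires $b$ to be within $o(1)$ of $J-J'$, which allows at most $4R$ values of $b$.

Fix such a $b$. The coordinate $v$ of an intersection lies in an interval of length $\omega(b)+o(1)$ that does not depend on $a$. By (\ref{eq:G}), $a=(k-k'+b)v+{\rm const}+o(1)$. So at most $(|b|+8)\omega(b)/R+2$ values of $a$ occur. Moreover
\[
\sum_b\omega(b)=\int_J\#\left\{b\in\tfrac1R\mathbb{Z}:v-b\in J'\right\}dv\le\ell(R\ell'+1).
\]
The sum over $(a,b)$ of the expression inside the expectation in (\ref{eq:cross}) is thus at most
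\[
\frac{R^2+8}{R^2-9}\left(1+\frac1{R\ell'}\right)+\frac{8R}{(R^2-9)\ell\ell'}
\le1+\frac{C}{R\ell\ell'}.
\]

Combining the two cases gives
\begin{equation}
\|\mathcal{L}\varrho\|_2^2\le\frac{CR^3}{N}\|\varrho\|_2^2+(1+o(1))\left(1+\frac{CZ^2}{R}\right).
\label{eq:LY}
\end{equation}

\step{4}{Prove part 1.}
Choose $R$, then $N$, then $q$, so that whenever $Z\le3C_0$, (\ref{eq:LY}) implies
\[
|D|\,\|\mathcal{L}\varrho\|_2^2\le\tfrac16|D|\,\|\varrho\|_2^2+\tfrac54.
\]
By Step 2, $\limsup_n|D|\,\|\mathcal{L}^n\varrho\|_2^2\le\frac32$ for every standard $\varrho$. Any probability density satisfies $\|\varrho-1/|D|\|_1^2\le|D|\,\|\varrho\|_2^2-1$. Hence
\[
\limsup_{n\to\infty}\big\|\mathcal{L}^n\varrho-1/|D|\big\|_1\le\frac1{\sqrt2}.
\]
This extends to all probability densities, since $\mathcal{L}$ does not increase the $L^1$ norm.

Let $g\in L^1(D)$ have integral zero, and let $L=\lim_n\|\mathcal{L}^ng\|_1$. Applying the last bound to the normalized positive and negative parts of $\mathcal{L}^kg$ gives $L\le\|\mathcal{L}^kg\|_1/\sqrt2$. Letting $k\to\infty$ shows that $L=0$.

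The Ces\`aro averages of the iterates of a standard density are bounded in $L^2$. A weak limit point $\varrho_*$ is an invariant probability density. Taking $g=\varrho-\varrho_*$ proves part 1. In particular $T$ is ergodic with respect to $\varrho_*$.

\step{5}{Return to the map $f$.}
Spread $\varrho_*$ along the orbit segments between returns to $D$, and normalize. The return times are bounded, so this gives an ergodic, absolutely continuous, $f$-invariant probability measure $m$ supported in an annulus. Let $\nu$ be the law of its itinerary.

Let $E$ be the set of points of $D$ whose orbit under $f$ is equidistributed for $m$, eventually remains in ${\rm supp}(m)$, and has $\nu$ as its only limit measure. Then $T^{-1}E=E$, and $\int_E\varrho_*=1$ by the ergodic theorem. By part 1,
\[
\frac{|E|}{|D|}=\int_E\mathcal{L}^n(1/|D|)\to1.
\]
So $E$ has full area in $D$. Every point of $\Omega$ reaches $D$ under a power of $A_0$, and part 2 follows.

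Each return multiplies area by $N+o(1)>1$ and takes a bounded time. Hence $\chi=\chi(\nu)>0$, and (\ref{eq:norm}), which does not need nonresonance, gives part 3. Part 4 follows from nonresonance and (\ref{eq:formula}).
\qed

\end{document}
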